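# An elementary proof of the Enriquez–Furusho theorem on associators and the double shuffle torsor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Furusho proved that the torsor of associators is contained in the double shuffle torsor. They also proved that, up to conditions in degree at most two, the latter consists of the comparison isomorphisms that carry the Betti harmonic coproduct to the de Rham one. We prove their full theorem, over any commutative $\mathbb Q$-algebra, by two short computations. The first applies the pentagon equation to one vector in a $3\times3$ matrix representation. The second determines a group-like Laurent series from its residues.

## 1. Introduction

### Known proofs

The result in question is [EF2, Theorem 3.1]. It has three parts and is restated in §2.

Part (a) says that associators satisfy the regularized double shuffle relations. Furusho [F1] first proved this, using Chen's bar construction on $\mathfrak M_{0,5}$ and two-variable multiple polylogarithms. Other proofs use confluence relations [HS, F2] or convolution of perverse sheaves (Markarian [Ma], following Deligne and Terasoma [DT]). The proof in [EF2] rests on [EF1, Theorem 11.13], which is obtained by comparing braid groups with their infinitesimal versions.

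Part (b) describes the double shuffle torsor by means of the two harmonic coproducts. The only proof I know is that of [EF2]. It combines three substantial results: [EF1, Theorem 11.13], Racinet's torsor theorem [Ra, Théorème I], and the stabilizer theorem [EF0, Theorem 1.2].

Part (c) is formal.

### What is new

The contribution of this paper is a proof that uses none of these results.

* In §3 we read the double shuffle equation directly from one matrix coefficient of the pentagon. Convergent and regularized relations come from the same identity. No polylogarithms, bar construction, sheaves, braid groups or hexagon calculations are needed.
* In §4 we show directly that every double shuffle solution intertwines the two coproducts. The argument uses no auxiliary associator and no passage from a Lie algebra to a group.

The compatibility of associators with the harmonic coproducts and Racinet's torsor theorem (for invertible parameter) thus become consequences rather than inputs.

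The only theorem we quote is Drinfeld's: associators exist and form a torsor under $\mathsf{GRT}$. It is already needed to state (a) in terms of torsors, and we use it only in the last two paragraphs of §5.

### Ideas taken from earlier work

Matrices of size three over a tensor square were used to interpret the harmonic coproduct in [EF1], following [DT]. Ours are of the same kind. They come from the differential equations of two-variable series like those in [F1].

The series $T$ in §4 is a formal version of Bouillot's factorization of multitangent functions, and formula (12) is his reduction to monotangents [Bo]. A formal reduction relation for double shuffle solutions also follows from the work of Kawamura and Maesaka [KM, Theorems 0.6 and 0.8], which uses flexion theory and the Kashiwara–Vergne equations. Here it takes a few lines of residue calculus.

Our use of translation invariance, reversal and the derivations $\partial_n$ is modelled on Racinet's Lie algebra computations [Ra, §4]. Lemma 1 and the formal arguments of §5 are essentially those of [EF2]. We include their proofs.

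## 2. Definitions and statement

Let $\mathbf k$ be a commutative $\mathbb Q$-algebra. All tensor products are completed and all maps are continuous.

### The two coproducts

Put
$$V=\mathbf k\langle\langle e_0,e_1\rangle\rangle,\qquad x=e_0,\qquad y=-e_1,\qquad W=\mathbf k\oplus Vy,\qquad M=V/Vx.$$
The algebra $W$ is topologically free on the elements $y_n=x^{n-1}y$, $n\ge1$. Let $\pi:V=W\oplus Vx\to W$ be the projection. We use it to identify $M$ with $W$ as a left $W$-module.

The de Rham harmonic coproduct is the algebra morphism $\Delta=\Delta^{\rm DR}:W\to W\otimes W$ given by
$$\Delta(y_n)=y_n\otimes1+1\otimes y_n+\sum_{0<i<n}y_i\otimes y_{n-i}.$$
Throughout, *group-like* means $\Delta h=h\otimes h$, with $h$ of constant term $1$.

Identify the completed group algebra of the free group on $X_0,X_1$ with $V$ by $X_i=\exp(e_i)$. This identifies the completed Betti algebra and module of [EF1] with $W$ and $M$. The Betti harmonic coproduct becomes the algebra morphism $\Delta^{\rm B}:W\to W\otimes W$ with
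$$\Delta^{\rm B}(b_n)=b_n\otimes1+1\otimes b_n+\sum_{0<i<n}b_i\otimes b_{n-i},\qquad b_n=X_0^n(1-X_1)=e^{nx}(1-e^{-y})$$
for $n\geq1$; see [EF1, §2.3] or [EY]. The $b_n$ generate $W$ topologically, because their span contains
$$e^x(e^x-1)^{n-1}(1-e^{-y})=y_n+\text{terms of higher degree}.$$

Under the identification $M=W$, the two module coproducts of [EF1] are these same maps $\Delta^{\rm DR}$ and $\Delta^{\rm B}$.

### The ambient group

Let $\mathfrak f\subset V$ be the completed free Lie algebra on $e_0,e_1$. The group $G=\mathbf k^\times\times\exp\mathfrak f$ has the product
$$(\mu,\Phi)\circledast(\mu',\Phi')=\bigl(\mu\mu',\ \Phi'(\mu\Phi e_0\Phi^{-1},\mu e_1)\,\Phi\bigr).$$
Write $(\Phi|w)$ for the coefficient of a word $w$ in $e_0,e_1$. For $\Phi\in\exp\mathfrak f$ put
$$\Gamma(t)=\Gamma_\Phi(t)=\exp\sum_{n\ge1}\frac{(-1)^{n+1}}n(\Phi|e_0^{n-1}e_1)\,t^n,\qquad g=\Gamma(y)^{-1}\Phi,\qquad \Phi_*=\pi(g).$$

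For $p=(\mu,\Phi)\in G$, let $\alpha_p$ be the automorphism of $V$ defined by
$$\alpha_p(x)=\mu\,gxg^{-1},\qquad \alpha_p(y)=\mu y.$$
It restricts to an automorphism of $W$. The map $v\mapsto\alpha_p(v)g$ preserves $Vx$ and induces an automorphism $\theta_p$ of $M$. Under $M=W$,
$$\theta_p(w)=\alpha_p(w)\,\Phi_*. \tag{1}$$
With our identifications, $\alpha_p$ is both ${}^\Gamma\mathrm{aut}^{\mathcal W,(1),\rm DR}_p$ and ${}^\Gamma\mathrm{comp}^{\mathcal W,(1)}_p$ of [EF2]. Likewise $\theta_p$ is both ${}^\Gamma\mathrm{aut}^{\mathcal M,(10),\rm DR}_p$ and ${}^\Gamma\mathrm{comp}^{\mathcal M,(10)}_p$.

### The subsets of $G$

For $?\in\{\mathrm{DR},\mathrm B\}$ define
$$
\begin{aligned}
\mathsf{Quad}^{\rm DR}&=\{p:\ (\Phi|e_0)=(\Phi|e_1)=0,\ (\Phi|e_0e_1)=0\},\\
\mathsf{Quad}^{\rm B}&=\{p:\ (\Phi|e_0)=(\Phi|e_1)=0,\ (\Phi|e_0e_1)=\mu^2/24\},\\
\mathsf{DMR}^?&=\{p\in\mathsf{Quad}^?:\ \Phi_*\text{ is group-like}\},\\
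\mathsf{Stab}_W^?&=\{p:\ \Delta\circ\alpha_p=\alpha_p^{\otimes2}\circ\Delta^?\},\\
\mathsf{Stab}_M^?&=\{p:\ \Delta\circ\theta_p=\theta_p^{\otimes2}\circ\Delta^?\}.
\end{aligned}
$$
The superscript B on these sets is written "DR,B" or "DR/B" in [EF2].

Let $\mathfrak t_4$ be the Lie algebra generated by $t_{ij}=t_{ji}$, $1\le i\ne j\le4$, with relations $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Let $\mathsf{Ass}\subset G$ be the set of Drinfeld associators, denoted $\mathsf M(\mathbf k)$ in [EF2]. Of its defining equations we need only their part of degree at most two, which gives $\mathsf{Ass}\subset\mathsf{Quad}^{\rm B}$, and the pentagon
$$\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})=\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23}). \tag{2}$$
Drinfeld's theorem [Dr, Propositions 5.3 and 5.5] says that $\mathsf{Ass}$ is nonempty and that the subgroup $\mathsf{GRT}^{\rm op}\subset G$ acts on it freely and transitively by left multiplication.

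**Theorem** ([EF2, Theorem 3.1]). *For $?\in\{\mathrm{DR},\mathrm B\}$:*

* *(a) $\mathsf{Ass}\subset\mathsf{DMR}^{\rm B}$ and $\mathsf{GRT}^{\rm op}\subset\mathsf{DMR}^{\rm DR}$.*
* *(b) $\mathsf{DMR}^?=\mathsf{Stab}_M^?\cap\mathsf{Quad}^?$.*
* *(c) $\mathsf{Stab}_M^?\subset\mathsf{Stab}_W^?$.*

*Moreover, for each $\mathsf H\in\{\mathsf{Quad},\mathsf{DMR},\mathsf{Stab}_M,\mathsf{Stab}_W\}$, the set $\mathsf H^{\rm DR}$ is a subgroup of $G$, and it acts freely and transitively by left multiplication on the nonempty set $\mathsf H^{\rm B}$. Thus (a)–(c) are relations between subtorsors of $G$.*

### Three elementary facts

**Lemma 1.** *An element $p$ lies in $\mathsf{Stab}^?_M$ if and only if $p\in\mathsf{Stab}^?_W$ and $\Phi_*$ is group-like.*

*Proof.* By (1), $p\in\mathsf{Stab}_M^?$ means that
$$\Delta(\alpha_pw)\,\Delta(\Phi_*)=\alpha_p^{\otimes2}(\Delta^?w)\,(\Phi_*\otimes\Phi_*)\qquad\text{for all }w\in W.$$
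Take $w=1$, and then cancel the unit $\Phi_*\otimes\Phi_*$. The converse is clear from the same equation. ∎

Next, if $\Phi\in\exp\mathfrak f$ has no linear term, then $\log\Phi$ is a series of commutators. Hence
$$\Phi(0,b)=1,\qquad \Phi(a+z,b)=\Phi(a,b)\quad\text{if $z$ commutes with $a$ and $b$}. \tag{3}$$

Finally, let $[v]_n=-(v|e_0^{n-1}e_1)$ denote the coefficient of $y_n$ in $v$. The logarithmic derivative $\psi=\Gamma'/\Gamma$ is
$$\psi(t)=-\sum_{n\ge1}[\Phi]_n(-t)^{n-1}. \tag{4}$$
On $W$, the functional $[\,\cdot\,]_n$ is a derivation at the augmentation. So $\partial_n=([\,\cdot\,]_n\otimes\mathrm{id})\circ\Delta$ is a derivation of $W$. Setting $y_0=1$ and $y_m=0$ for $m<0$, we have
$$\partial_ny_m=y_{m-n},\qquad \partial_nh=[h]_n\,h\quad\text{for group-like }h. \tag{5}$$

## 3. The pentagon implies double shuffle

**Proposition 2.** *If $\Phi\in\exp\mathfrak f$ has no linear term and satisfies (2), then $\Phi_*$ is group-like.*

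### Step 1. A representation of $\mathfrak t_4$

In $V\otimes V$ write $e_i$ for $e_i\otimes1$ and $f_i$ for $1\otimes e_i$. Each $e_i$ commutes with each $f_j$. Define
$$A=\begin{pmatrix}e_0&0&0\\-f_1&f_0&0\\0&0&e_0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&0\\0&0&0\\0&e_1&e_1\end{pmatrix},$$
$$C=\begin{pmatrix}e_0&0&0\\-f_1&f_0&0\\f_1&0&f_0\end{pmatrix},\qquad
D=\begin{pmatrix}0&0&0\\0&0&0\\-f_1&0&f_1\end{pmatrix},\qquad
E=\begin{pmatrix}e_1&e_1&0\\f_1&f_1&0\\0&0&0\end{pmatrix}.$$

Let $\xi=(0,0,1)^{\mathsf T}$. For a row $\rho$, the matrix $\xi\rho$ commutes with a matrix $N$ whenever $N\xi=\xi a$ and $\rho N=a\rho$ for some $a\in V\otimes V$. This applies to each line of the following table.

| $\xi\rho$ | $\rho$ | $N$ | $a$ |
|---|---|---|---|
| $C-A$ | $(f_1,\,0,\,f_0-e_0)$ | $A$ | $e_0$ |
| $D$ | $(-f_1,\,0,\,f_1)$ | $A$ | $e_0$ |
| $B$ | $(0,\,e_1,\,e_1)$ | $C$ | $f_0$ |
| $B$ | $(0,\,e_1,\,e_1)$ | $B+D+E$ | $e_1+f_1$ |
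| $D$ | $(-f_1,\,0,\,f_1)$ | $B+D+E$ | $e_1+f_1$ |
| $C-A-B$ | $(f_1,\,-e_1,\,f_0-e_0-e_1)$ | $E$ | $0$ |

Set
$$t_{12}=A,\quad t_{23}=B,\quad t_{13}=C-A-B,\quad t_{34}=D,\quad t_{24}=E,\quad t_{14}=-C-D-E.$$
The table gives the three relations $[t_{ij},t_{kl}]=0$. The remaining relations say that, for each triangle $ijk$, the sum $t_{ij}+t_{ik}+t_{jk}$ commutes with its three terms. It suffices to check two of the terms, and the table does so for the triangles $123$ and $234$.

The six $t_{ij}$ sum to zero, so
$$[t_{ij},t_{ik}+t_{jk}]=-[t_{ij},t_{il}+t_{jl}].$$
The triangles $124$ and $134$ each share one edge with $123$ and another with $234$, so their relations follow. We have therefore defined a representation of $\mathfrak t_4$.

The matrix $A$ commutes with $C$ and $D$, and $B$ commutes with $C$ and $D+E$. By (3), the pentagon becomes
$$\Phi(B,D)^{-1}\,\Phi(A,B+E)\,\Phi(C,D)=\Phi(C,D+E)\,\Phi(A,B). \tag{6}$$

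### Step 2. One matrix coefficient

The matrices act on columns in $(M\otimes M)^3$. The element $\mathbf 1=1\otimes1\in M\otimes M$ is killed by $e_0$ and $f_0$. Put
$$v=(0,\mathbf 1,0)^{\mathsf T},\qquad \lambda=(0,1,1),\qquad \lambda'=(-1,0,1),\qquad \varepsilon=\lambda-\lambda'=(1,1,0).$$
Then $Av=Cv=Dv=0$. Let $\varphi=\pi(\Phi)$. We apply $\lambda(\,\cdot\,)v$ to both sides of (6).

*The right side.* We have $\lambda C=f_0\lambda$ and $\lambda(D+E)=f_1\lambda$, so
$$\lambda\,\Phi(C,D+E)=\Phi(f_0,f_1)\,\lambda.$$
We also have
$$Av=\xi e_0\mathbf 1,\qquad Bv=\xi e_1\mathbf 1,\qquad A\xi=\xi e_0,\qquad B\xi=\xi e_1,$$
so $\lambda\Phi(A,B)v=\Phi(e_0,e_1)\mathbf 1$. The right side of (6) therefore gives $\varphi\otimes\varphi$.

*The left side.* Since $\Phi(C,D)v=v$, we must compute $\lambda\Phi(B,D)^{-1}u$, where $u=\Phi(A,B+E)v$.

For $m\ge0$,
$$\varepsilon A^m=\Bigl(e_0^m-\sum_{i+j=m-1}e_0^if_0^jf_1,\ \ f_0^m,\ \ 0\Bigr).$$
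Hence
$$\varepsilon A^m(B+E)=\Bigl(e_0^me_1+f_0^mf_1-\sum_{i+j=m-1}e_0^ie_1\,f_0^jf_1\Bigr)\varepsilon=\Delta(e_0^me_1)\,\varepsilon.$$
It follows that $\varepsilon\,w(A,B+E)=\Delta(w)\,\varepsilon$ for every $w=w(e_0,e_1)\in W$. As $Av=0$, we get $\varepsilon u=\Delta(\varphi)$.

Next, $\lambda'A=e_0\lambda'$, $\lambda'(B+E)=e_1\lambda'$ and $\lambda'v=0$. Thus
$$\lambda'u=0,\qquad \lambda u=\varepsilon u=\Delta(\varphi).$$

Finally, $\lambda B=\lambda'B=e_1\lambda$ and $\lambda D=\lambda'D=f_1\lambda'$. Hence
$$\lambda\,\Phi(B,D)^{-1}=\beta\lambda+\beta'\lambda'$$
for some $\beta,\beta'\in\mathbf k[[e_1,f_1]]$. Comparing the two sides of (6), we obtain
$$\beta\,\Delta(\varphi)=\varphi\otimes\varphi\qquad\text{in }W\otimes W. \tag{7}$$

### Step 3. The factor $\beta$ is forced

Let $\chi:W\to\mathbf k[[y]]\subset W$ be the algebra morphism $y_n\mapsto y^n/n!$. It fixes $y$, and it commutes with $\Delta$ by the binomial theorem. Put $\gamma=\chi(\varphi)\in1+y^2\mathbf k[[y]]$.

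Applying $\chi\otimes\chi$ to (7) gives $\beta\,\Delta(\gamma)=\gamma\otimes\gamma$. Together with (7), this shows that $h=\gamma^{-1}\varphi$ is group-like. It remains to prove $\gamma=\Gamma(y)$.

Let $\omega:W\to\mathbf k[[y]]$ be the morphism that sets $x=0$. Then
$$\frac d{dy}\circ\omega=\sum_{n\ge1}(-y)^{n-1}\,\omega\circ\partial_n.$$
Indeed, both sides are derivations along $\omega$, and both send $y_m$ to $\delta_{m1}$. Apply this identity to $h$. We have $\omega(h)=\gamma^{-1}$ by (3), and $[h]_n=[\Phi]_n$. So (5) and (4) give
$$-\gamma'/\gamma=\sum_{n\geq1}(-y)^{n-1}[\Phi]_n=-\psi(y).$$
Hence $\gamma=\Gamma(y)$, and $\Phi_*=h$ is group-like. ∎

## 4. Double shuffle solutions intertwine the coproducts

**Proposition 3.** *For $?\in\{\mathrm{DR},\mathrm B\}$, we have $\mathsf{DMR}^?\subset\mathsf{Stab}_W^?$.*

Let $p=(\mu,\Phi)\in\mathsf{DMR}^?$, and put
$$\nu=(\Phi|e_0e_1),\qquad r(t)=\frac t{\Gamma(t)\Gamma(-t)}=t+\nu t^3+\cdots,$$
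$$c(t)=\frac{r'(t)}{r(t)}=\frac1t-\psi(t)+\psi(-t).$$
The series $r$ is odd.

We work in the versions of $V$ and $W$ with coefficient ring $K=\mathbf k((s))$. The order of the pole of a coefficient may depend on the word. The residue $\operatorname{Res}$ at $s=0$ is taken coefficientwise, and it commutes with each $\partial_n$. For $f\in K$, the expression $f(s-x)$ means its Taylor expansion in $K[[x]]$.

### Step 1. A group-like Laurent series

Write uniquely $g=\sum_{j\ge0}g_jx^j$ with $g_j\in W$, so that $g_0=\Phi_*$. Set $P(s)=\sum_jg_js^j$. We claim that $P(s)$ is group-like.

Let $\tau:V\to V[[s]]$ be the substitution $x\mapsto x-s$, $y\mapsto y$. By (3),
$$g=\tau(g)\in\tau(\Phi_*)+V[[s]]\,(x-s).$$
The left $W[[s]]$-linear map $V[[s]]\to W[[s]]$ with $x^j\mapsto s^j$ kills $V[[s]](x-s)$. Applying it gives $P(s)=\tau(\Phi_*)$.

For a polynomial $f$, the definition of $\Delta$ reads
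$$\Delta(f(x)y)=f(x)y\otimes1+1\otimes f(x)y+\frac{f(x\otimes1)-f(1\otimes x)}{x\otimes1-1\otimes x}\,(y\otimes y).$$
This formula is invariant under translation of $x$. So $\tau$ commutes with $\Delta$, which proves the claim.

Let $\sigma$ be the anti-automorphism of $W$ with $\sigma(y_n)=(-1)^ny_n$. It also commutes with $\Delta$. The series
$$Y=1+\sum_{n\ge1}y_ns^{-n}=1+(s-x)^{-1}y$$
is group-like by the definition of $\Delta$. Therefore
$$T=P(s)\;Y\;\sigma\bigl(P(-s)\bigr)$$
is group-like.

Since $[\Phi_*]_n=[\Phi]_n$, formula (4) shows that the parts of the three factors of degree one in $y$ are
$$-\psi(s-x)\,y,\qquad (s-x)^{-1}y,\qquad \psi(x-s)\,y.$$
Their sum is $c(s-x)y$. Hence the coefficients $c_n=[T]_n$ satisfy
$$\sum_{n\ge1}c_n(s)\,x^{n-1}=c(s-x),\qquad c_n\in s^{-n}+\mathbf k[[s]]. \tag{8}$$

### Step 2. Its residues

Let $S$ be the anti-automorphism of $V$ with $S(x)=-x$ and $S(y)=-y$. For $w\in W$ we have $y\,\sigma(w)=S(w)\,y$, as one checks on words. Since $S(\Phi)=\Phi^{-1}$, we also have
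$$S(g)\,y=\Phi^{-1}\Gamma(-y)^{-1}y=g^{-1}r(y).$$
Now $\operatorname{Res}(s^mY)=x^my$ for $m\ge0$. Therefore
$$\operatorname{Res}(s^mT)=\sum_{i,j}g_i\,x^{i+m}(-x)^j\,y\,\sigma(g_j)=g\,x^m\,S(g)\,y=g\,x^mg^{-1}\,r(y). \tag{9}$$

In particular $\operatorname{Res}T=r(y)$. Apply $\partial_m$ to this equality. Since $\partial_mT=c_mT$ by (5), we obtain
$$\operatorname{Res}(c_mT)=\delta_{m1}\,r'(y)\qquad(m\ge1). \tag{10}$$
The series $r'$ is even, so taking the coefficient of $y_n$ in (10) gives
$$\operatorname{Res}(c_mc_n)=0\qquad(m,n\geq1). \tag{11}$$

### Step 3. The residues determine $T$

We claim that
$$\boxed{\,T=r'(y)+g\,c(s-x)\,g^{-1}\,r(y).\,} \tag{12}$$
By (8), the difference of the two sides is
$$Z=T-r'(y)-\sum_{n\geq1}c_n(s)\,gx^{n-1}g^{-1}r(y).$$
By (8) and (9), $\operatorname{Res}(s^mZ)=0$ for all $m\ge0$, so $Z$ has no pole. Consequently $\operatorname{Res}(c_mZ)$ is the coefficient of $s^{m-1}$ in $Z$. By (10) and (11), this residue vanishes for every $m\geq1$. Hence $Z=0$.

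To find $r$, take the coefficient of $y_1$ in $\partial_1T=cT$. On the right it is $c^2$. On the left it is the coefficient of $y_2$ in $T$ plus twice the coefficient of $y_1^2$.

The coefficient of $y_2$ is $-c'$, by (8). Setting $x=0$ in (12) gives $r'(y)+c(s)r(y)$, so the coefficient of $y_1^2$ is $3\nu$. Thus $c'+c^2=6\nu$, that is,
$$r''=6\nu\,r,\qquad r(0)=0,\quad r'(0)=1. \tag{13}$$
This determines $r$, because $\mathbf k$ is a $\mathbb Q$-algebra.

### Step 4. Reading off the coproducts

*The de Rham case.* Here $\nu=0$, so $r(t)=t$. Formula (12) becomes
$$T=1+\sum_{n\ge1}\alpha_p(y_n)\,(\mu s)^{-n}.$$
Since $T$ is group-like, $\Delta\alpha_p$ and $\alpha_p^{\otimes2}\Delta$ agree on every $y_n$. Hence $p\in\mathsf{Stab}_W^{\rm DR}$.

*The Betti case.* Here $\nu=\mu^2/24$, so (13) gives
$$r(t)=\frac2\mu\sinh\frac{\mu t}2,\qquad c(t)=\frac\mu2\coth\frac{\mu t}2.$$
Put $q=e^{\mu s}$ and $X=\alpha_p(e^x)=ge^{\mu x}g^{-1}$. Formula (12) becomes
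$$T=\cosh\frac{\mu y}2+\Bigl(1+\frac{2X}{q-X}\Bigr)\sinh\frac{\mu y}2.$$
With $z=(q-1)^{-1}$, this gives
$$Te^{-\mu y/2}=1+\frac X{q-X}\,(1-e^{-\mu y})=1+\sum_{n\ge1}z^nX(X-1)^{n-1}(1-e^{-\mu y}).$$
This series is group-like, because $y$ is primitive.

The coefficient of each word on the right is a polynomial in $z$. The map $\mathbf k[z]\to K$ is injective, since $z=\mu^{-1}s^{-1}+\cdots$. So the right side is group-like with $z$ regarded as an indeterminate. Substituting $z=t/(1-t)$ shows that
$$1+\frac{tX}{1-tX}\,(1-e^{-\mu y})=1+\sum_{n\ge1}\alpha_p(b_n)\,t^n$$
is group-like. This says that $\Delta\alpha_p$ and $\alpha_p^{\otimes2}\Delta^{\rm B}$ agree on every $b_n$. The $b_n$ generate $W$ topologically, so $p\in\mathsf{Stab}_W^{\rm B}$. ∎

## 5. Proof of the theorem

Proposition 2 gives $\mathsf{Ass}\subset\mathsf{DMR}^{\rm B}$. Lemma 1 gives (c). It also gives
$$\mathsf{Stab}_M^?\cap\mathsf{Quad}^?=\mathsf{Stab}_W^?\cap\mathsf{DMR}^?,$$
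and the right side equals $\mathsf{DMR}^?$ by Proposition 3. This proves (b). It remains to check the statements about groups and torsors.

Let $p''=p\circledast p'$, and mark the associated series with the corresponding primes. Work modulo words that end in $e_0$ or contain $e_1$ at least twice. The map
$$v\mapsto v(\mu\Phi e_0\Phi^{-1},\mu e_1)\,\Phi$$
preserves the closed span of these words. It sends $1$ to $\Phi$, and it sends $e_0^{n-1}e_1$ to
$$\mu^n\Phi e_0^{n-1}\Phi^{-1}e_1\Phi\equiv\mu^ne_0^{n-1}e_1.$$
Applying it to $\Phi'$ gives
$$[\Phi'']_n=[\Phi]_n+\mu^n[\Phi']_n. \tag{14}$$

Hence $\Gamma_{\Phi''}(t)=\Gamma_\Phi(t)\Gamma_{\Phi'}(\mu t)$, and therefore $g''=\alpha_p(g')\,g$. It follows that
$$\alpha_{p''}=\alpha_p\alpha_{p'},\qquad \theta_{p''}=\theta_p\theta_{p'}.$$
So $G$ acts on the set of linear maps $F:W\to W\otimes W$ in two ways:
$$F\mapsto\alpha_p^{\otimes2}F\alpha_p^{-1}\qquad\text{and}\qquad F\mapsto\theta_p^{\otimes2}F\theta_p^{-1}.$$
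By (14) and the evident identity $(\Phi''|e_0)=(\Phi|e_0)+\mu(\Phi'|e_0)$, it also acts on $\mathbf k^3$ by
$$p\cdot(u_0,u_1,u_2)=\bigl(\mu u_0+(\Phi|e_0),\ \ \mu u_1+(\Phi|e_1),\ \ \mu^2u_2+(\Phi|e_0e_1)\bigr).$$

Each of the four pairs in the theorem now has the form
$$\mathsf H^{\rm DR}=\{p:\ p\cdot o=o\},\qquad \mathsf H^{\rm B}=\{p:\ p\cdot o'=o\}$$
for two points $o,o'$ of a $G$-set:

* For $\mathsf{Stab}_W$ and $\mathsf{Stab}_M$, take $o=\Delta$ and $o'=\Delta^{\rm B}$.
* For $\mathsf{Quad}$, take $o=(0,0,0)$ and $o'=(0,0,-1/24)$.
* For $\mathsf{DMR}$, use (b) and the product of the actions for $\mathsf{Stab}_M$ and $\mathsf{Quad}$.

Thus $\mathsf H^{\rm DR}$ is a subgroup, and $\mathsf H^{\rm B}$ is either empty or a single coset $\mathsf H^{\rm DR}\circledast p$. Each $\mathsf H^{\rm B}$ contains $\mathsf{Ass}$ by the inclusions already proved, and $\mathsf{Ass}$ is nonempty by Drinfeld's theorem.

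Finally, for any $p\in\mathsf{Ass}$,
$$\mathsf{GRT}^{\rm op}=\mathsf{Ass}\circledast p^{-1}\subset\mathsf{DMR}^{\rm B}\circledast p^{-1}=\mathsf{DMR}^{\rm DR}.$$
This completes the proof. ∎
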